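# Restricted conformal blocks compute the tensor product, braiding and associator for every vertex operator algebra of CFT type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Liu computed the bottom degree of the tensor product of two modules, and the braiding on it, by restricted conformal blocks. They assumed that the category of $C_1$-cofinite modules is semisimple and contains the generalized Verma modules induced from finite-dimensional Zhu algebra modules. We remove both hypotheses and treat every depth and any number of factors. This gives a genus-zero factorization theorem without rationality or $C_2$-cofiniteness. We also compute the associator. At every depth it is given by the connection matrix of a finite system $F'=F\,(A/x+B/(x-1))$ with constant matrices $A,B$.

## 1. Introduction

Let $V=\mathbb C\mathbf 1\oplus V_+$ be a vertex operator algebra of CFT type, with conformal vector $\omega$. *Module* means grading-restricted generalized module $W=\bigoplus_h W_{[h]}$. We write $W'$ for the graded dual, $\overline W=\prod_h W_{[h]}$, and $\pi_h$ for the projection to $W_{[h]}$.

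Put $C_1(W)=\operatorname{span}\{a_{(-1)}w: a\in V_+,\ w\in W\}$, and let $\mathcal C_1(V)$ be the category of modules with $\dim W/C_1(W)<\infty$. Huang [H2] proved that the construction of [HLZ] makes $\mathcal C_1(V)$ a braided monoidal category with a twist. Our aim is to compute this structure on finite-dimensional spaces.

### 1.1. Previous results

Let $A(V)$ be the Zhu algebra. Cui and Liu [CL] assume:

* **(H1)** $\mathcal C_1(V)$ is semisimple.
* **(H2)** The generalized Verma module of every finite-dimensional $A(V)$-module lies in $\mathcal C_1(V)$.

They identify the bottom degree $\Omega(M_1\boxtimes M_2)$ with an explicit quotient $M_1\odot M_2$ of $M_1\otimes M_2$, and give a formula for the braiding on it. Their associator is transported abstractly from $\mathcal C_1(V)$.

Liu and Wang [LW], using [AL], treat several factors and the associator for affine vertex operator algebras at admissible levels. There (H1) and (H2) hold, and the KZ equations are available.

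Multi-point conformal blocks are known to be represented by iterated tensor products in several cases: for rational $C_2$-cofinite $V$ (see [Mo]), for all $C_2$-cofinite $V$ [GZ2], and in the affine settings of [KL] and [LW]. For general $V$, products of intertwining operators among $C_1$-cofinite modules converge [H1, H2], and gluing maps of conformal blocks exist [Mo]. To our knowledge, it was not known in general that every block arises from such a product.

### 1.2. Definitions

For $a\in V$ of weight $|a|$, the mode $a_{(k)}$ has *degree* $|a|-k-1$. For $N\ge0$ put
$$I_N(W)=\operatorname{span}\{a_{(k)}w:\ |a|-k-1>N\},\qquad Z_N(W)=W/I_N(W).$$
Modes of nonnegative degree act on $Z_N(W)$. A map commuting with them is called *equivariant*. For $N=0$ this means $A(V)$-linear.

If $W$ is finitely generated, then $Z_N(W)$ is finite-dimensional and the quotient map extends to $p_N:\overline W\to Z_N(W)$. The tower $(Z_N)_N$ determines both modules and morphisms (Lemma 2.1).

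If a rational function has Laurent expansion $f=\sum_k f_k(t-z)^k$ at $z$, put $a[f]_z=\sum_k f_ka_{(k)}$. Define $a[f]_\infty$ in the same way from the expansion in descending powers of $t$. It acts on $\overline X$ for any module $X$.

A *configuration* is a tuple $\mathbf z=(z_1,\dots,z_n)$ of distinct complex numbers with $n\ge2$ and $z_n=0$. Let $\mathbf M=M_1\otimes\dots\otimes M_n$. For $f$ with poles only at the $z_i$ and $\infty$, put
$$\rho_{\mathbf z}(a,f)=\sum_i a[f]_{z_i}^{(i)}\in\operatorname{End}\mathbf M,\qquad \ell(a,f)=|a|-1-\deg f .$$
The superscript indicates the tensor factor, and $\deg f$ is the order of growth at $\infty$. We call $\ell(a,f)$ the *level*. Define
$$\mathbf M^N_{\mathbf z}=\mathbf M\Big/\sum_{\ell(a,f)>N}\rho_{\mathbf z}(a,f)\mathbf M .$$
A mode $a_{(k)}$ of nonnegative degree acts on this space by $\rho_{\mathbf z}(a,t^k)$. For $n=2$ and $N=0$ it is the space $M_1\odot_{z_1,0}M_2$ of [CL].

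A *$\mathbf z$-block* with values in a module $X$ is a linear map $F:\mathbf M\to\overline X$ such that $F\rho_{\mathbf z}(a,f)=a[f]_\infty F$ for all $a,f$. These are the conformal blocks on $\mathbb P^1$ with $X'$ at $\infty$. For $n=2$ they are the $P(z_1)$-intertwining maps.

The tensor product $M_1\boxtimes M_2$ is, by definition, the target of a universal $(1,0)$-block $\iota$. Given a value of $\log z$, its intertwining operator is
$$\mathcal Y(v_1,z)v_2=z^{L(0)}\iota\big(z^{-L(0)}v_1\otimes z^{-L(0)}v_2\big).\tag{1.1}$$

### 1.3. Results

In the three theorems, $V$ is any vertex operator algebra of CFT type and $N\ge 0$ is arbitrary.

**Theorem A (products and factorization).** *Let $M_1,\dots,M_{n-1}\in\mathcal C_1(V)$, and let $M_n$ be any finitely generated module. Then $W=M_1\boxtimes(M_2\boxtimes(\cdots\boxtimes M_n))$ exists and is finitely generated. For $|z_1|>\dots>|z_{n-1}|>0$, the product*
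$$v_1\otimes\dots\otimes v_n\longmapsto \mathcal Y(v_1,z_1)\cdots\mathcal Y(v_{n-1},z_{n-1})v_n,$$
*summed successively from the right, converges and is a universal $\mathbf z$-block. Composing it with $p_N$ gives a natural equivariant isomorphism*
$$\mathbf M^N_{\mathbf z}\xrightarrow{\ \sim\ }Z_N(W).$$
*For every configuration $\mathbf z$ and every module $X$, the space of $\mathbf z$-blocks with values in $X$ is isomorphic to $\operatorname{Hom}_V(W,X)$.*

**Theorem B (braiding).** *Let $M_1,M_2\in\mathcal C_1(V)$. Under Theorem A with $\mathbf z=(1,0)$, the braiding $c$ satisfies*
$$Z_N(c)[v_1\otimes v_2]=e^{\mathsf T}e^{\pi i\mathsf H}\big[e^{-\pi iL(0)}v_2\otimes e^{-\pi iL(0)}v_1\big].$$
*Here $\mathsf T$ and $\mathsf H$ are the operators on the finite-dimensional quotient induced by*
$$\mathsf T=L(-1)\otimes1+1\otimes L(-1),\qquad \mathsf H=(L(0)+L(-1))\otimes1+1\otimes L(0).$$
*The twist is $e^{2\pi i\mathsf H}$.*

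For three modules, the spaces $\mathbf M^N_{(1,x,0)}$ are the fibres of a module $E$ over $\mathbb C[x^{\pm1},(1-x)^{-1}]$, with connection $\nabla=\partial_x+L(-1)^{(2)}$ (Section 3). A *KZ presentation* of $E$ consists of a finite-dimensional space $\mathcal U$, a linear map $\epsilon:\mathcal U\to E$ whose image generates $E$, and $A,B\in\operatorname{End}\mathcal U$ such that
$$\nabla\epsilon(u)=\frac{\epsilon(Au)}{x}+\frac{\epsilon(Bu)}{x-1}.$$

**Theorem C (associator).** *Let $M_1,M_2,M_3\in\mathcal C_1(V)$.*

1. *$E$ has a KZ presentation.*
2. *For every KZ presentation, the associator $\mathcal A:M_1\boxtimes(M_2\boxtimes M_3)\to(M_1\boxtimes M_2)\boxtimes M_3$ satisfies*
$$Z_N(\mathcal A)\circ P_0=P_1\circ\Phi(A,B).$$
*Here $P_0,P_1$ are the surjections from $\mathcal U$ defined in (6.4). Each involves only finitely many coefficients of intertwining operators. The matrix $\Phi(A,B)$ is the regularized connection matrix of $F'=F\,(A/x+B/(x-1))$, defined in Section 6.2.*

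In the nonresonant case, $\Phi(A,B)$ is Drinfeld's KZ associator evaluated on constant multiples of $A$ and $B$.

The case $n=2$, $N=0$ gives Theorems A and B of [CL] with (H2) deleted (Corollary 7.1). Without (H1), their isomorphism with $\Omega(M_1\boxtimes M_2)$ is false in general (Section 7), and $Z_0$ is the correct replacement for $\Omega$.

### 1.4. Sources of the methods

Truncated fusion products go back to Nahm and Gaberdiel–Kausch [N, GK]; see [KR] for a comparison with [HLZ]. Section 4 adapts the dual construction of fusion products in [KL, HLZ, TW, GZ1], and the case $n=2$ of Theorem A is close in spirit to those works. Deriving differential equations from $C_1$-cofiniteness is due to Huang [H1]. Expanding flat sections near a degeneration goes back to [TUY].

The main new steps are the surjectivity of sewing in this generality (Section 5) and the global Fuchsian form (Section 6). Huang's theorem [H2] is used in Theorems B and C(2), but not in Theorem A.

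## 2. Preliminaries

We use the following known results.

**(F1)** The submodule generated by a subset $U$ is spanned by the vectors $a_{(k)}u$ with $u\in U$ [LL, Prop. 4.5.6].

**(F2)** Let $F^pW$ be spanned by the vectors $a^1_{(-1-k_1)}\cdots a^r_{(-1-k_r)}w$ with $k_i\ge0$ and $\sum k_i\ge p$. The operation $a_{(-1)}w$ makes $\operatorname{gr}_FV$ a commutative associative algebra and $\operatorname{gr}_FW$ a module over it [Li, §2].

**(F3)** A coherent sheaf with integrable connection on a smooth complex variety is locally free [HTT, Thm. 1.4.10].

**(F4)** Let $\mathcal F$ be the space of finite sums $\sum q^\alpha(\log q)^k\varphi_{\alpha,k}(q)$ with $\varphi_{\alpha,k}\in\mathbb C[[q]]$. Let $\mathcal F_r$ be the subspace in which the power series converge for $|q|<r$. Suppose $C(q)$ is a holomorphic matrix on $|q|<r$. Then every multivalued holomorphic solution of $qy'=C(q)y$ on $0<|q|<r$ has entries in $\mathcal F_r$. So does every formal solution with entries in $\mathcal F$ [CoL, Ch. 4].

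**(F5)** In $\mathcal C_1(V)$ the twist is $e^{2\pi iL(0)}$, and the braiding and associator are characterized by
$$\bar c\,\mathcal Y(v_1,1)v_2=e^{L(-1)}\mathcal Y(v_2,e^{\pi i})v_1,$$
$$\bar{\mathcal A}\,\mathcal Y(v_1,1)\mathcal Y(v_2,x)v_3=\mathcal Y(\mathcal Y(v_1,1-x)v_2,x)v_3\qquad(\tfrac12<x<1).$$
In the second formula the logarithms are real, and the series in powers and logarithms converge absolutely. See [H2, Thm. 1.2], [HLZ, §§7, 12] and [CKM, §3.3].

Let $W$ be finitely generated. Its weights lie in finitely many cosets of $\mathbb Z$. Give a vector of weight $h$ the *degree* $h-h_0$, where $h_0$ is the lowest weight of $W$ in $h+\mathbb Z$. Then $W=\bigoplus_{d\ge0}W(d)$ with finite-dimensional summands. The operator $L(0)-\deg$ is a module endomorphism, so it satisfies a polynomial equation. Vectors are taken homogeneous whenever their degrees are used.

**Lemma 2.1.**

(a) *If $W$ is generated in degrees $\le d_0$, then*
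$$\bigoplus_{d>d_0+N}W(d)\subset I_N(W)\subset\bigoplus_{d>N}W(d).$$
*In particular $\overline W=\varprojlim Z_N(W)$. For finitely generated $W$ and $X$, the functor $Z_N$ is injective on $\operatorname{Hom}_V(W,X)$ when $N$ is large.*

(b) *If $W=U\oplus C_1(W)$ with $U$ finite-dimensional and graded by weight, then $W$ is spanned by the vectors $a_{(-1)}u$ with $a\in V$, $u\in U$.*

*Proof.* (a) The first inclusion follows from (F1), and the second is clear. For the last assertion, choose $N$ so that $p_N$ is injective on the weight spaces of $X$ having the weights of the generators of $W$.

(b) By induction on weight, $U$ generates $W$. Since $a_{(-1-k)}=(L(-1)^ka/k!)_{(-1)}$ and $L(-1)^ka\in F^kV$, the space $W/F^1W$ generates $\operatorname{gr}_FW$ over $\operatorname{gr}_FV$. From $W=U+C_1(W)$ and induction on degree, the image of $U$ already generates $\operatorname{gr}_FW$.

Thus each vector of $F^pW\cap W(d)$ is a sum of vectors $a_{(-1)}u$ modulo $F^{p+1}W\cap W(d)$. Finally, $F^pW\cap W(d)=0$ for $p>d$. ∎

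From now on $M_1,\dots,M_n$ are as in Theorem A, and $M_n$ is generated in degrees $\le d_0$. For each $C_1$-cofinite $M_i$ we fix a weight-graded complement $U_i$ of $C_1(M_i)$.

## 3. The bundles of restricted coinvariants

In this section $z_1,\dots,z_{n-1}$ are variables and $z_n=0$. Let
$$R=\mathbb C[z_1,\dots,z_{n-1}][(z_i-z_j)^{-1}:i<j\le n].$$
For $f\in R[t][(t-z_i)^{-1}:i\le n]$, the operator $\rho(a,f)$ acts on $R\otimes\mathbf M$. Let $E^N$ be the quotient of $R\otimes\mathbf M$ by the images of the operators of level $>N$.

Each $f$ is an $R$-combination of *monomials* $\prod_i(t-z_i)^{k_i}$, $k_i\in\mathbb Z$, of degree at most $\deg f$. So monomials suffice to define $E^N$, and the fibre of $E^N$ at $\mathbf z$ is $\mathbf M^N_{\mathbf z}$.

The commutator formula gives
$$[\rho(a,f),\rho(b,g)]=\sum_{j\ge0}\rho\big(a_{(j)}b,\ f^{(j)}g/j!\big).\tag{3.1}$$
Each term on the right has level at least $\ell(a,f)+\ell(b,g)$. Hence operators of nonnegative level act on $E^N$.

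**Lemma 3.1.** *The $R$-module $E^N$ is generated by $U_1\otimes\dots\otimes U_{n-1}\otimes M_n(\le d_0+nN)$.*

*Proof.* A vector of $M_n$ of degree $>d_0+N$ is a sum of vectors $a_{(k)}u$, with $\deg u\le d_0$ and $a_{(k)}$ of degree $>N$. The relation $\rho(a,t^k)=0$ moves this mode to the other factors. So pure tensors $v$ with $\deg v_n\le d_0+N$ generate $E^N$.

For any pure tensor $v$, let $\nu$ be the number of $i<n$ with $v_i\notin U_i$. It suffices to show that $[v]$ lies in the $R$-span of
$$U_1\otimes\dots\otimes U_{n-1}\otimes M_n(\le\deg v_n+\nu N).$$
We use induction on $\sum_{i<n}\deg v_i$, and then on $\nu$. The case $\nu=0$ is trivial.

Suppose $v_i\notin U_i$. By Lemma 2.1(b), $v_i$ is a vector of $U_i$ plus a sum of vectors $a_{(-1)}u$ with $a\in V_+$, $u\in U_i$. The first summand has smaller $\nu$. For the others use the function $f=t^{|a|-1-N}/(t-z_i)$, of level $N+1$. In the resulting relation, $a_{(-1)}^{(i)}$ has the invertible coefficient $z_i^{|a|-1-N}$.

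Every other term of this relation has smaller $\sum_{j<n}\deg v_j$, and is of one of two kinds.

* A mode $a_{(k)}$ with $k\ge0$ acts in a factor $j<n$. Then $v_n$ is unchanged and $\nu$ does not increase.
* A mode of degree at most $N$ acts on $v_n$. Then the $i$-th factor is $u$, so $\nu$ decreases.

In both cases the induction hypothesis gives the required bound. ∎

For $i<n$ put $\nabla_i=\partial_{z_i}+L(-1)^{(i)}$. These operators commute. Since $[L(-1),a_{(k)}]=-ka_{(k-1)}$, we have
$$[\nabla_i,\rho(a,f)]=\rho(a,\partial_{z_i}f).\tag{3.2}$$
So $E^N$ has an integrable connection, and it is a vector bundle by (F3). The operators $\rho(a,t^k)$ commute with $\nabla$.

For $s\geq1$ write $a\{s\}=\rho(a,t^{|a|-1-s})\in\operatorname{End}_RE^N$. Let $\mathcal H_j$ be the $\mathbb C$-span of the products $a^1\{s_1\}\cdots a^r\{s_r\}$ with $\sum s_i=j$. Put $\mathcal H_0=\mathbb C\cdot\mathrm{id}$ and $\mathcal H=\sum_j\mathcal H_j$.

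The algebra $\mathcal H$ is finite-dimensional, because a horizontal endomorphism is determined by its value in one fibre. Moreover $\operatorname{ad}\rho(\omega,t)$ acts on $\mathcal H_j$ by $j$, so $\mathcal H_j=0$ for large $j$.

Let $\ell(a,f)\ge1$. Write the expansions of $f$ as $\sum_kf_{i,k}(t-z_i)^k$ at $z_i$ and $\sum_{s\ge1}f_{\infty,s}t^{|a|-1-s}$ at $\infty$. Subtracting from $f$ the first $N$ terms at $\infty$ leaves a function of level $>N$. Hence, in $E^N$,
$$\sum_{i,k}f_{i,k}\,[a^{(i)}_{(k)}v]=\sum_{s=1}^Nf_{\infty,s}\;a\{s\}[v].\tag{3.3}$$

## 4. The universal block, and the braiding

Fix a configuration $\mathbf z$. Put
$$D_N=(\mathbf M^N_{\mathbf z})^*\subset\mathbf M^*,\qquad D=\bigcup_ND_N.$$
Each $D_N$ is finite-dimensional by Lemma 3.1. By (3.1), $D$ is stable under $\lambda\mapsto\lambda\rho(a,f)$.

If $f=\sum_kf_kt^k$ at $\infty$, then for $\lambda\in D$ we have the finite sum
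$$\lambda\rho(a,f)=\sum_kf_k\,\lambda\rho(a,t^k).\tag{4.1}$$
Consequently
$$D_N=\{\lambda\in D:\ \lambda\rho(a,t^k)=0\text{ whenever }|a|-k-1>N\}.\tag{4.2}$$

**Proposition 4.1.** *There are a finitely generated module $T_{\mathbf z}$ with $T_{\mathbf z}'=D$ and a universal $\mathbf z$-block $\iota_{\mathbf z}:\mathbf M\to\overline{T_{\mathbf z}}$. Each $\pi_h\iota_{\mathbf z}$ is surjective, and $p_N\iota_{\mathbf z}$ induces an equivariant isomorphism $\mathbf M^N_{\mathbf z}\cong Z_N(T_{\mathbf z})$. If $M_n\in\mathcal C_1(V)$, then $T_{\mathbf z}\in\mathcal C_1(V)$.*

*Proof.* **Grading.** The operator $\rho(\omega,t)$ preserves each $D_N$, so $D$ is the sum of its generalized eigenspaces $D_{[h]}$. A mode of degree $s$ maps $D_{[h]}$ to $D_{[h-s]}$.

Modes of positive degree preserve the finite-dimensional space $D_N$. Applying them repeatedly to a nonzero vector of $D_N\cap D_{[h]}$, we reach a nonzero vector killed by all of them. By (4.2) it lies in $D_0$. So all eigenvalues on $D$ lie in $\Sigma_0+\mathbb N$, where $\Sigma_0$ is the finite spectrum on $D_0$. By (4.2) again, each $D_{[h]}$ lies in some $D_N$ and is finite-dimensional.

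Put $T_{\mathbf z}=\bigoplus_hD_{[h]}^*$, and define its modes by $\langle\lambda,a_{(k)}w\rangle=\langle\lambda\rho(a,t^k),w\rangle$. The truncation axiom follows from the grading. The vacuum axiom follows from the residue theorem.

**Jacobi identity.** Fix $\lambda\in D$, $a,b\in V$, $l\in\mathbb Z$ and a pure tensor $v$. For $f,g\in\mathbb C[t^{\pm1}]$ put
$$\begin{aligned}\beta(f,g)={}&\sum_{j\ge0}(-1)^j\binom lj\,\lambda\Big(\rho(a,t^{l-j}f)\rho(b,t^jg)v-(-1)^l\rho(b,t^{l-j}g)\rho(a,t^jf)v\Big)\\&-\sum_{j\ge0}\lambda\Big(\rho\big(a_{(l+j)}b,f^{(j)}g/j!\big)v\Big).\end{aligned}$$
These sums are finite, and the Jacobi identity for $T_{\mathbf z}$ says that $\beta=0$.

For fixed $g$, only finitely many of the functionals $\lambda\rho(b,t^{l-j}g)$ are nonzero, and they lie in $D$. It follows that $\beta(f,g)=0$ when $\deg f\ll0$. The same holds with $f$ and $g$ interchanged.

Let $\mathfrak a\subset\mathbb C[t^{\pm1}]$ be the ideal generated by a high power of $\prod_{i<n}(t-z_i)$. For $f,g\in\mathfrak a$, all the operators in $\beta$ act only on the factor $M_n$. So $\beta(f,g)=0$ by the Jacobi identity of $M_n$.

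Every Laurent polynomial is congruent modulo $\mathfrak a$ to Laurent polynomials of arbitrarily negative degree. Applying this first to $f$ and then to $g$ gives $\beta=0$. Thus $T_{\mathbf z}$ is a module.

**Universality.** Define $\langle\lambda,\iota_{\mathbf z}v\rangle=\lambda(v)$. This is a block by (4.1). Each $\pi_h\iota_{\mathbf z}$ is onto, since $D_{[h]}$ is a finite-dimensional subspace of $\mathbf M^*$.

Let $F$ be a block with values in $X$. The weights of $X$ are bounded below, so $\xi\mapsto\xi F$ maps $X'$ into $D$. This map commutes with the transposed modes. Its transpose is therefore a module map $g:T_{\mathbf z}\to X$ with $\bar g\iota_{\mathbf z}=F$. It is unique because each $\pi_h\iota_{\mathbf z}$ is onto.

**Truncations.** By (4.2), the annihilator of $I_N(T_{\mathbf z})$ in $D$ is $D_N$. This gives the asserted isomorphism. A graded complement of $I_0(T_{\mathbf z})$ is finite-dimensional and generates $T_{\mathbf z}$.

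**Cofiniteness** (compare [N, Mi]). Let $M_n\in\mathcal C_1(V)$, and let $\lambda\in D$ annihilate $C_1(T_{\mathbf z})$. Then $\lambda\rho(a,t^k)=0$ for $a\in V_+$ and $k<0$. By (4.1), $\lambda$ kills the image of
$$\rho\big(a,(t-z_i)^{-1}\big)=a^{(i)}_{(-1)}-\sum_{j\ne i}\sum_{k\ge0}(z_i-z_j)^{-k-1}a_{(k)}^{(j)}.\tag{4.3}$$
By induction on total degree, $\lambda$ is determined by its restriction to the finite-dimensional space $\bigotimes_iU_i$. ∎

Let $q^{L(0)}$ act on $\mathbf M$ factor by factor. From $q^{-L(0)}a_{(k)}q^{L(0)}=q^{k+1-|a|}a_{(k)}$ we get
$$q^{-L(0)}\rho_{q\mathbf z}(a,f)\,q^{L(0)}=q^{1-|a|}\rho_{\mathbf z}(a,f(qt)),\tag{4.4}$$
and likewise for $a[f]_\infty$. So $F\mapsto q^{L(0)}Fq^{-L(0)}$ is a natural bijection from $\mathbf z$-blocks to $q\mathbf z$-blocks.

Therefore $M_1\boxtimes M_2=T_{(1,0)}$, and (1.1) is a universal $(z,0)$-block. This proves Theorem A for $n=2$.

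*Proof of Theorem B.* By (F5) and (1.1),
$$\bar c\,\iota(v_1\otimes v_2)=e^{L(-1)}e^{\pi iL(0)}\iota\big(e^{-\pi iL(0)}v_2\otimes e^{-\pi iL(0)}v_1\big).$$
Apply $p_N$. By equivariance, $L(-1)$ and $L(0)$ become $\rho(\omega,1)=\mathsf T$ and $\rho(\omega,t)=\mathsf H$. This gives both the braiding and the twist. ∎

## 5. Factorization

Let $n\ge3$. Fix $z\ne0$ and a configuration $\mathbf y=(y_2,\dots,y_n)$, and put $r=|z|/\max_j|y_j|$. We study the family $\mathbf z(q)=(z,q\mathbf y)$ for $0<|q|<r$.

Let $\mathcal O=\mathbb C[q][(z-qy_j)^{-1}:j\ge2]$. Its elements are holomorphic on $|q|<r$. Let $\mathcal E$ be the pullback of $E^N$ to $\mathcal O[q^{-1}]$. Its connection is
$$\nabla_{q\partial_q}=q\partial_q+\sum_{j\ge2}qy_jL(-1)^{(j)}.$$

### 5.1. A uniform bound on exponents

For a pure tensor $v$ put $e(v)=q^{\deg v_2+\dots+\deg v_n}[v]$, and extend linearly. Let $\Lambda\subset\mathcal E$ be the $\mathcal O$-span of $\mathcal H\,e(\mathbf M)$.

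**Lemma 5.1.** *$\Lambda$ is finitely generated over $\mathcal O$ and stable under $\nabla_{q\partial_q}$.*

*Proof.* Stability follows from the horizontality of $\mathcal H$ and the formula
$$\nabla_{q\partial_q}e(v)=\sum_{j\ge2}\Big(\deg v_j\cdot e(v)+y_j\,e(L(-1)^{(j)}v)\Big).$$

In terms of $e$, identity (3.3) reads
$$\sum_kf_{1,k}\,e(a^{(1)}_{(k)}v)+\sum_{j\ge2}\sum_kq^{k+1-|a|}f_{j,k}\,e(a^{(j)}_{(k)}v)=\sum_{s=1}^Nf_{\infty,s}\,a\{s\}e(v).\tag{5.1}$$
We apply it with $a\in V_+$ to three kinds of functions:
$$\text{(i) }\ q^st^{|a|-1-s}\ \ (s\ge1),\qquad\text{(ii) }\ \frac{t^{|a|-1}}{t-z},\qquad\text{(iii) }\ \frac{q\,t^{|a|-1}}{t-qy_i}\ \ (1<i<n).$$

For each of them, all coefficients in (5.1) lie in $\mathcal O$. This is clear at $z$ and at $\infty$. In cases (i) and (iii), $f=q^{|a|-1}g(t/q)$ with $g$ independent of $q$, so $q^{k+1-|a|}f_{j,k}$ is a constant. In case (ii), $f_{j,k}=f^{(k)}(qy_j)/k!$ lies in $\mathcal O$, and it is divisible by $q^{|a|-1-k}$ when $k\le|a|-1$.

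By (F1), relations (i) show that $\Lambda$ is generated over $\mathcal O\mathcal H$ by the $e(v)$ with $\deg v_n\le d_0$.

In relations (ii) and (iii), the term containing $a_{(-1)}$ has a nonzero constant coefficient. Every other term has smaller total degree in the first $n-1$ factors. The degree of the last factor does not increase, because $f$ vanishes to order $|a|-1$ at $0$.

By induction, $\Lambda$ is generated over $\mathcal O\mathcal H$ by $e\big(U_1\otimes\dots\otimes U_{n-1}\otimes M_n(\le d_0)\big)$. Since $\dim\mathcal H<\infty$, the lemma follows. ∎

A *horizontal functional* is an $\mathcal O[q^{-1}]$-linear map $\phi$ on $\mathcal E$ with $q\partial_q\phi=\phi\nabla_{q\partial_q}$. Its values may lie either in $\mathcal F$ or in the multivalued holomorphic functions on $0<|q|<r$.

**Corollary 5.2.** *A horizontal functional $\phi$ takes values in $\mathcal F_r$. There are a finite set $\Sigma\subset\mathbb C$ and an integer $K$ such that all series in $\phi(\Lambda)$ involve only terms $q^h(\log q)^k$ with $h\in\Sigma+\mathbb N$ and $k\le K$.*

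*Proof.* The values of $\phi$ on a finite generating set of $\Lambda$ satisfy a system $qy'=C(q)y$, where $C$ has entries in $\mathcal O$. Apply (F4), and note that $\mathcal E=\Lambda[q^{-1}]$. ∎

The bound is uniform over all vectors of $M_1$. This uniformity is what will make sewing surjective.

### 5.2. Sewing

Put $\mathbf M^\circ=M_2\otimes\dots\otimes M_n$, and let $S=T_{\mathbf y}$ be its universal module. Let $J_q=q^{L(0)}\iota_{\mathbf y}q^{-L(0)}$. For $v\in\mathbf M^\circ$, $J_qv$ is a formal series with coefficients in $S$.

For any linear functional $\psi$ on $M_1\otimes S$, define
$$\psi^\sharp(m\otimes v)=\psi(m\otimes J_qv)\in\mathcal F .$$
The map $\psi\mapsto\psi^\sharp$ is injective. Indeed, the coefficient of $q^h(\log q)^0$ in $\psi^\sharp(m\otimes q^{L(0)}v)$ is $\psi(m\otimes\pi_h\iota_{\mathbf y}v)$, and $\pi_h\iota_{\mathbf y}$ is onto.

**Lemma 5.3.** *Let $f=(t-z)^kg$, where*
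$$g=\prod_{j\ge2}(t-qy_j)^{k_j}=\sum_{p\ge0}c_pq^pt^{d-p}.$$
*Put $f_p=(t-z)^kt^{d-p}$. Then*
$$\psi^\sharp\rho_{\mathbf z(q)}(a,f)=\sum_{p\ge0}c_pq^p\big(\psi\,\rho_{(z,0)}(a,f_p)\big)^\sharp.\tag{5.2}$$
*If $\psi$ factors through $(M_1\otimes S)^N_{(z,0)}$, then $\psi^\sharp$ is a horizontal functional on $\mathcal E$.*

*Proof.* The contributions of the point $z$ to the two sides of (5.2) agree, by Taylor expansion in $q$.

For the other points, (4.4) and the block property of $\iota_{\mathbf y}$ give
$$J_q\,\rho_{q\mathbf y}(a,t^lg)=\sum_pc_pq^p\,a_{(l+d-p)}J_q .\tag{5.3}$$
Expand $(t-z)^k=\sum_{l\ge0}b_lt^l$. The contribution of the points $qy_j$ to $\rho_{\mathbf z(q)}(a,f)$ is $\sum_lb_l\,\rho_{q\mathbf y}(a,t^lg)$. On a fixed $v$, this sum converges $q$-adically with coefficients in a finite-dimensional subspace of $\mathbf M^\circ$. Applying $J_q$ gives
$$\sum_{l,p}b_lc_pq^p\,a_{(l+d-p)}J_qv=\sum_pc_pq^p\,a[f_p]_0\,J_qv .$$
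The rearrangement is valid. Each power of $q$ involves finitely many $p$ and finitely many coefficients of $J_qv$, and hence, by truncation, finitely many $l$. This proves (5.2).

Now let $\psi$ factor through $(M_1\otimes S)^N_{(z,0)}$. Since $\ell(a,f_p)\ge\ell(a,f)$, (5.2) shows that $\psi^\sharp$ factors through $\mathcal E$. Finally, (5.3) for $\rho(\omega,t)$ gives
$$q\partial_qJ_q=L(0)J_q-J_q\sum_{j\ge2}L(0)^{(j)}=J_q\sum_{j\ge2}qy_jL(-1)^{(j)}.$$
So $\psi^\sharp$ is horizontal. ∎

**Proposition 5.4.** *Every horizontal functional $\phi$ on $\mathcal E$ equals $\psi^\sharp$ for a unique linear functional $\psi$ on $(M_1\otimes S)^N_{(z,0)}$.*

*Proof.* Uniqueness was shown above. Write
$$\tilde\phi(m\otimes v):=\phi(m\otimes q^{L(0)}v)=\sum_{h,k}\phi_{h,k}(m\otimes v)\,q^h(\log q)^k .$$
The operator $L(0)-\deg$ satisfies a polynomial equation on $\mathbf M^\circ$. So, after enlarging $\Sigma$ and $K$ in Corollary 5.2, only $h\in\Sigma+\mathbb N$ and $k\le K$ occur, for all $m$ and $v$.

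*Step 1: the coefficients are generalized eigenvectors.* Put $H=\rho_{\mathbf y}(\omega,t)$. Horizontality says that $q\partial_q\tilde\phi(m\otimes v)=\tilde\phi(m\otimes Hv)$. Hence
$$\phi_{h,k}(m\otimes v)=\frac1{k!}\,\phi_{h,0}\big(m\otimes(H-h)^kv\big).\tag{5.4}$$
In particular $\phi_{h,0}(m\otimes\cdot)$ is killed by $(H-h)^{K+1}$.

*Step 2: the coefficients lie in $S'$.* Let $g=\prod_j(t-y_j)^{k_j}$, and suppose $\ell=\ell(a,g)>N$. Put
$$f=q^{|a|-1}g(t/q)=q^\ell\prod_j(t-qy_j)^{k_j}.$$
Then $\phi\rho_{\mathbf z(q)}(a,f)=0$. By (4.4), this means
$$\tilde\phi\big(m\otimes\rho_{\mathbf y}(a,g)v\big)=-\tilde\phi\big(a[f]_zm\otimes v\big).$$
Since $a[f]_zm\in q^\ell\mathcal O\otimes M_1$, all exponents on the right lie in $\Sigma+\ell+\mathbb N$.

So, for fixed $h$, the functional $\phi_{h,0}(m\otimes\cdot)$ kills the image of $\rho_{\mathbf y}(a,g)$ once $\ell$ exceeds a bound independent of $a$ and $g$. By Step 1 and Proposition 4.1, it lies in $(S_{[h]})^*$.

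*Step 3: construction of $\psi$.* By Step 2, the formula
$$\psi(m\otimes\pi_h\iota_{\mathbf y}v)=\phi_{h,0}(m\otimes v)$$
defines a linear functional on $M_1\otimes S$. By (5.4) and $\iota_{\mathbf y}H=L(0)\iota_{\mathbf y}$, we have $\psi^\sharp=\phi$.

Let $f=(t-z)^kt^d$ with $\ell(a,f)>N$. Since $y_n=0$, we may take $g=t^d$ in (5.2), which gives
$$(\psi\rho_{(z,0)}(a,f))^\sharp=\phi\rho_{\mathbf z(q)}(a,f)=0.$$
By injectivity of $\sharp$, $\psi\rho_{(z,0)}(a,f)=0$. So $\psi$ factors through $(M_1\otimes S)^N_{(z,0)}$. ∎

### 5.3. Proof of Theorem A

Take $z=z_1$ and $\mathbf y=(z_2,\dots,z_n)$. Then $r>1$. Since $\mathcal E$ is a vector bundle with connection, evaluation at $q=1$, $\log q=0$ is a bijection from horizontal functionals to $(\mathbf M^N_{\mathbf z})^*$.

Combine this with Lemma 5.3 and Proposition 5.4 for all $N$. We obtain a bijection
$$(M_1\boxtimes S)'\to T_{\mathbf z}',\qquad\psi\mapsto\psi^\sharp|_{q=1},$$
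where $M_1\boxtimes S$ carries the universal $(z_1,0)$-block $\mathcal Y(\cdot,z_1)$. By (5.2) with $f=t^d$, this bijection commutes with all modes.

Its transpose is a module isomorphism $\sigma:T_{\mathbf z}\to M_1\boxtimes S$ satisfying
$$\bar\sigma\,\iota_{\mathbf z}(m\otimes v)=\sum_h\mathcal Y(m,z_1)\,\pi_h\iota_{\mathbf y}v .$$
The sum converges absolutely in each weight space by Corollary 5.2.

By induction on $n$, the pair $(T_{\mathbf z},\iota_{\mathbf z})$ is isomorphic to $W$ with the product of intertwining operators. Proposition 4.1 now gives the universal property and the isomorphism $\mathbf M^N_{\mathbf z}\cong Z_N(W)$. Naturality is clear from the formula.

Finally, join an arbitrary configuration to one with $|z_1|>\dots>|z_{n-1}|$ by a path. Parallel transport identifies the spaces $D_N$ at the two ends. It respects the inclusions $D_N\subset D_{N+1}$ and, by (3.2), all modes. So $T_{\mathbf z}\cong W$ for every configuration, which proves the last assertion. ∎

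## 6. The associator

Now $n=3$, all three modules are $C_1$-cofinite, and $(z_1,z_2,z_3)=(1,x,0)$. Let $E$ be the pullback of $E^N$ to this line.

### 6.1. Proof of Theorem C(1)

Put $z_{ij}=z_i-z_j$ and $\delta_i=\prod_{j\ne i}z_{ij}$. Thus $\delta_1=1-x$, $\delta_2=x(x-1)$ and $\delta_3=x$. In this section we use the normalization
$$e(v)=\delta_1^{\deg v_1}\delta_2^{\deg v_2}\delta_3^{\deg v_3}[v],\qquad \deg v=\sum_i\deg v_i.$$
Define
$$\mathcal U_m=\operatorname{span}_{\mathbb C}\{x^p\,g\,e(v):\ p\ge0,\ g\in\mathcal H_j,\ p+\deg v-j\le m\}\subset E .$$
This space is finite-dimensional, because $\mathcal H$ is finite-dimensional and $\mathcal H_j=0$ for large $j$.

We have
$$\delta_2\nabla e(v)=e(L(-1)^{(2)}v)+\Big(\sum_i\deg v_i\cdot\delta_2\delta_i'/\delta_i\Big)e(v).$$
The bracket is a polynomial in $x$ of degree at most one. Hence
$$x(x-1)\nabla\,\mathcal U_m\subset\mathcal U_{m+1}.\tag{6.1}$$

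**Lemma 6.1.** *In the definition of $\mathcal U_m$ one may restrict $v$ to $U=U_1\otimes U_2\otimes U_3$.*

*Proof.* Let $\{i,j,l\}=\{1,2,3\}$ and $w=|a|\ge1$. Consider
$$f=z_{il}^{\,w}\,z_{ij}\,\frac{(t-z_j)^{w-1}}{t-z_i},$$
for which $\ell(a,f)=1$. For $b\in\{1,2,3\}$ put $Q_{b,k}=\delta_b^{\,k+1-w}f_{b,k}$.

The only nonzero $Q_{b,k}$ with $k<0$ is $Q_{i,-1}=1$. For $k\ge0$, direct expansion gives
$$Q_{i,k}=\binom{w-1}{k+1}z_{il}^{k+1},\qquad Q_{j,k}=\begin{cases}\pm z_{il}^{\,w}\,z_{jl}^{\,k+1-w},&k\ge w-1,\\0,&k<w-1,\end{cases}$$
$$Q_{l,k}=\pm z_{ij}\sum_{c=0}^k\binom{w-1}{c}z_{il}^{\,c}\,z_{lj}^{\,k-c}.$$
These are polynomials in $x$ of degree at most $k+1$. Also, $f_{\infty,s}$ is a polynomial in $x$ of degree at most $w+s$.

Identity (3.3) becomes
$$e(a^{(i)}_{(-1)}v)=-\sum_b\sum_{k\ge0}Q_{b,k}\,e(a^{(b)}_{(k)}v)+\sum_{s=1}^Nf_{\infty,s}\,a\{s\}e(v).$$
The tensor on the left has degree $\deg v+w$, and all tensors on the right have smaller degree. By the degree bounds above, each term on the right is a combination of the defining vectors of $\mathcal U_{\deg v+w}$. Induction on the degree of the tensor proves the lemma. ∎

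Let $m$ be the largest degree occurring in $U$, and put $\mathcal U=\mathcal U_m$. Suppose $u\in U$, $g\in\mathcal H_j$ and $p+\deg u-j=m+1$. Then $p\ge1$, so $x^pg\,e(u)\in x\,\mathcal U$. Lemma 6.1 therefore gives
$$\mathcal U_{m+1}=\mathcal U+x\,\mathcal U .$$
Together with (6.1), this yields
$$\nabla\mathcal U\subset\frac1x\,\mathcal U+\frac1{x-1}\,\mathcal U.$$
Choosing such a decomposition of $\nabla u$ for each $u$ in a basis of $\mathcal U$ defines $A$ and $B$.

By Lemma 6.1, $\mathcal U$ generates $E$. So the inclusion $\mathcal U\subset E$ is a KZ presentation. ∎

For $N=0$ the construction gives the explicit bound $\dim\mathcal U\le(m+1)\prod_i\dim M_i/C_1(M_i)$.

### 6.2. The regularized connection matrix

Let $A,B\in\operatorname{End}\mathcal U$, and let $Q$ be a finite-dimensional space. Consider solutions $F:(0,1)\to\operatorname{Hom}(\mathcal U,Q)$ of
$$F'=F\Big(\frac Ax+\frac B{x-1}\Big).\tag{6.2}$$
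By (F4) they have expansions
$$F=\sum F^0_{h,k}\,x^h(\log x)^k=\sum F^1_{h,k}\,(1-x)^h(\log(1-x))^k .$$
Let $\pi^A_h$ and $\pi^B_h$ be the projections onto the generalized $h$-eigenspaces of $A$ and $B$. Define the finite sums
$$\operatorname{reg}_0F=\sum_hF^0_{h,0}\,\pi_h^A,\qquad\operatorname{reg}_1F=\sum_hF^1_{h,0}\,\pi_h^B .$$
The next lemma is a form of the Frobenius method that allows resonances.

**Lemma 6.2.** *Each $\operatorname{reg}_i$ is a bijection from the solutions of (6.2) to $\operatorname{Hom}(\mathcal U,Q)$.*

*Proof.* The two spaces have the same dimension, so it suffices to prove injectivity. Let $F\ne0$, and let $h$ be an exponent of minimal real part in its expansion at $0$.

Comparing coefficients in (6.2) gives $F^0_{h,k}=F^0_{h,0}(A-h)^k/k!$. So $F^0_{h,0}\ne0$, and it is killed on the right by a power of $A-h$. Hence $(\operatorname{reg}_0F)\pi_h^A=F^0_{h,0}\ne0$. The argument at $1$ is the same. ∎

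Take $Q=\mathcal U$, and let $\Psi_i$ be the solution with $\operatorname{reg}_i\Psi_i=\mathrm{id}$. By Lemma 6.2, every solution satisfies
$$F=(\operatorname{reg}_iF)\,\Psi_i .\tag{6.3}$$
Applying this to an invertible solution shows that $\Psi_i$ is invertible. We define the constant matrix
$$\Phi(A,B)=\Psi_1\Psi_0^{-1}.$$

Suppose that no two eigenvalues of $A$, and no two eigenvalues of $B$, differ by a nonzero integer. Then $\Psi_0=x^A(1+O(x))$ and $\Psi_1=(1-x)^B(1+O(1-x))$. The matrices $G_i=\Psi_i^{-1}$ are the standard normalized solutions of $G'=-(A/x+B/(x-1))G$. So $\Phi(A,B)=G_1^{-1}G_0$ is Drinfeld's associator [Dr] for that equation.

### 6.3. Proof of Theorem C(2)

Put
$$F_0(x)[v]=p_N\mathcal Y(v_1,1)\mathcal Y(v_2,x)v_3,\qquad F_1(x)[v]=p_N\mathcal Y(\mathcal Y(v_1,1-x)v_2,x)v_3 .$$
By Theorem A, for $0<x<1$ the map $F_0(x)$ is an isomorphism from the fibre of $E$ onto $Z_N(M_1\boxtimes(M_2\boxtimes M_3))$. It is horizontal, by Lemma 5.3 with $z=1$, $\mathbf y=(1,0)$ and $q=x$.

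By (F5), $F_1=Z_N(\mathcal A)F_0$ for $\frac12<x<1$. We use this identity to extend $F_1$ to $(0,1)$.

For any KZ presentation, $F_0\epsilon$ and $F_1\epsilon$ are therefore solutions of (6.2), surjective at each $x$. Define
$$P_0=\operatorname{reg}_0(F_0\epsilon),\qquad P_1=\operatorname{reg}_1(F_1\epsilon).\tag{6.4}$$
By (6.3), both maps are surjective and $Z_N(\mathcal A)P_0\Psi_0=P_1\Psi_1$. This is the asserted formula.

It remains to check that (6.4) uses only finitely many coefficients of intertwining operators. For $P_0$ this is immediate from the definition of $\operatorname{reg}_0$. For $P_1$, formula (1.1) gives
$$F_1(x)[v]=x^{L(0)}p_N\,\mathcal Y\Big(\mathcal Y\big(x^{-L(0)}v_1,\tfrac{1-x}x\big)x^{-L(0)}v_2,\,1\Big)x^{-L(0)}v_3 .$$
The factors $x^{\pm L(0)}$ act on finite-dimensional spaces and are holomorphic at $x=1$. The series in $(1-x)/x$ converges near $x=1$, and its exponents lie in finitely many sets $\alpha+\mathbb N$. So each coefficient of the expansion in $1-x$ is a finite combination of coefficients of that series. ∎

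By Lemma 2.1(a) and Theorem A, the coefficients entering $P_0$ and $P_1$ can themselves be read off from two-point quotients of sufficiently large depth. The only analytic continuation in the formula for the associator is the one defining $\Phi(A,B)$.

## 7. Consequences

Let $\Omega(W)$ be the space of vectors of $W$ killed by all modes of negative degree.

**Corollary 7.1.** *Assume only (H1): every object of $\mathcal C_1(V)$ is a direct sum of simple modules. Then for $M_1,M_2\in\mathcal C_1(V)$ and $w\ne0$, projection to the bottom degree gives a natural $A(V)$-isomorphism*
$$M_1\odot_{w,0}M_2\cong\Omega(M_1\boxtimes_{P(w)}M_2).$$
*For $w=1$, the braiding becomes*
$$v_1\odot v_2\mapsto e^{\pi i[\omega]}\big(e^{-\pi iL(0)}v_2\odot e^{-\pi iL(0)}v_1\big),$$
*and the associator on bottom degrees is given by Theorem C with $N=0$.*

*Proof.* For simple $W$, (F1) gives $\Omega(W)=W(0)$ and $I_0(W)=\bigoplus_{d>0}W(d)$. So for semisimple $W$ the map $\Omega(W)\to Z_0(W)$ is an isomorphism, and it identifies $p_0$ with the bottom-degree projection. Apply Theorems A, B and C with $N=0$, where $\mathsf T=0$ and $\mathsf H=[\omega]$. ∎

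This covers the Virasoro algebra at generic central charge, where (H1) holds but (H2) fails, as noted in [CL].

**Why $Z_N$ is needed.** Let $V=V^k(\mathfrak{sl}_2)$ with $k$ a positive integer. By Theorem A, $V\odot V\cong Z_0(V)$ is one-dimensional. But $\Omega(V\boxtimes V)\cong\Omega(V)$ contains both $\mathbf 1$ and the singular vector $e_{(-1)}^{k+1}\mathbf 1$. So the isomorphism of [CL] fails here.

Moreover, the map from $V$ onto its simple quotient is not an isomorphism, although it induces one on $Z_0$. So Zhu algebra modules alone do not determine the category in general. The full tower $(Z_N)_N$ does, by Lemma 2.1(a), and Theorems B and C determine $c$ and $\mathcal A$ completely once $N$ is large.

**Affine algebras at all noncritical levels.** Let $V$ be any quotient of $V^k(\mathfrak g)$ with $\kappa=k+h^\vee\ne0$. Let each $M_i$ be generated by a finite-dimensional $\mathfrak g$-module $U_i$ killed by $t\mathfrak g[t]$.

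By (4.3), $U=\bigotimes_iU_i$ generates $E^0$. The Sugawara formula and (4.3) give the KZ relation
$$[L(-1)^{(i)}u]=\frac1\kappa\sum_{j\ne i}\frac{[\mathsf C_{ij}u]}{z_i-z_j}\qquad(u\in U),$$
where $\mathsf C$ is the Casimir tensor.

So for $N=0$ the triple $(U,\ \mathsf C_{23}/\kappa,\ \mathsf C_{12}/\kappa)$ is a KZ presentation, and $Z_0(c)$ is induced by $e^{\pi i\mathsf C/\kappa}$ composed with the flip. Theorem C then computes $Z_0(\mathcal A)$ at every noncritical level, including resonant levels and levels where the category is not semisimple.
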